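\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{openproblem}{Open Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{Densities of integral varifolds outside sets of codimension one measure zero
\footnote{{\it Keywords\,}: integral varifold, first variation, density, jump set, Riesz transform.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
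\maketitle

\begin{abstract}
We show that an integral $m$-varifold with locally integrable mean curvature has a finite density at $\cH^{m-1}$-almost every point, and that this density is an integer multiple of $1/2$. The measure $\cH^{m-1}$ is optimal. When the first variation is an arbitrary Radon measure, the same holds outside the jump set and on every rectifiable set of dimension $m-1$. The main step is an upcrossing inequality for the density ratios.
\end{abstract}

\section{Introduction}

By a theorem of Federer, a set of finite perimeter in $\R^m$ has density $0$, $1/2$ or $1$ at $\cH^{m-1}$-almost every point, see \cite[Theorem 3.61]{AFP}. Sets of finite perimeter are the simplest integral varifolds of locally bounded first variation. For a general such $m$-varifold $V$ in $\R^n$, the corresponding problem concerns the density
\[
\Theta^m(\|V\|,x):=\lim_{r\to0^+}\frac{\|V\|(B(x,r))}{\omega_mr^m},
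\]
where $\omega_m$ is the volume of the unit ball of $\R^m$. Does this limit exist, with a finite value, at $\cH^{m-1}$-almost every point?

If the mean curvature is in $L^p$ with $p>m$, the limit exists everywhere by the monotonicity formula, see \cite{All72,Sim}. For $1\le p\le m$, De Masi \cite[Theorem 1.4]{DM} showed that the points where it is infinite or does not exist form a set of Hausdorff dimension at most $m-p$. Sharp estimates for the set where the density ratios are \emph{small} are due to Menne \cite[Section 2]{Me09}, who also studied points of infinite density for $p=m$ in \cite[Section 22]{Me23}. For $p=1$, the dimension bound does not decide the question above, nor even whether the exceptional set has $\sigma$-finite $\cH^{m-1}$-measure. The error term in the monotonicity formula is a Riesz transform of the first variation, and the Riesz transform of a finite measure can diverge on a set of positive $\cH^{m-1}$-measure. In the Euclidean theory one gets around this with the coarea formula, which has no counterpart for the density of a varifold.

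In this paper we answer the question in the affirmative for varifolds with locally integrable mean curvature. Let $2\le m\le n$. We define the \emph{jump set} of $V$ by
\[
J_V:=\Big\{x:\ \limsup_{r\to0^+}\frac{\|\delta V\|(B(x,r))}{r^{m-1}}>0\Big\}.
\]
It has $\sigma$-finite $\cH^{m-1}$-measure. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $V$ be an integral $m$-varifold of locally bounded first variation in an open set $U\subset\R^n$, and let $\Gamma\subset U$ be countably $(m-1)$-rectifiable. Then at $\cH^{m-1}$-almost every $x\in(U\setminus J_V)\cup\Gamma$ the density exists, and
\begin{equation}\label{eq:main}
\Theta^m(\|V\|,x)\in\{0,\tfrac12,1,\tfrac32,2,\ldots\}.
\end{equation}
If $\|\delta V\|\ll\|V\|$, or more generally if the singular part of $\|\delta V\|$ with respect to $\|V\|$ is carried by $\Gamma$, then this holds at $\cH^{m-1}$-almost every $x\in U$.
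\end{theorem}

No bound on the multiplicity or the density ratios is assumed. Example~\ref{ex:sharp} shows that the size of the exceptional set is optimal. For a general first variation, the theorem confines the exceptional set to a null set and a purely unrectifiable subset of $J_V$. We do not treat such subsets of $J_V$ here.

Points outside the jump set are handled in Proposition~\ref{prop:outside}, and rectifiable sets in Proposition~\ref{prop:rectifiable}. The latter follows quickly from known facts on principal values. For the former, we count how often the density ratios at a point rise as the radius decreases. In Section~\ref{sec:quant} we show that such a rise must pass through balls in which $V$ is far from having $m-1$ directions of invariance. In Section~\ref{sec:packing} we prove a packing estimate for those of these balls in which $\delta V$ exerts a net force at least $\eps$, with a loss polynomial in $1/\eps$. A rise driven by a small force takes many scales, and the points that can undergo it form an exponentially small set. This gain outweighs the loss.

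\section{Background}\label{sec:background}

We write $s:=m-1$. The letters $C$ and $c$ denote large and small positive constants, depending only on $n$ unless otherwise stated. Balls are open. A linear subspace is identified with the orthogonal projection onto it, and matrices carry the Hilbert--Schmidt norm. For varifolds we refer to \cite{All72,Sim}, and for Hausdorff measures to \cite{Mat}.

Theorem~\ref{thm:main} is local, and the restriction of $V$ to almost every ball with a given center has finite first variation in $\R^n$. We therefore assume until Section~\ref{sec:examples} that $V$ is an integral $m$-varifold in $\R^n$ with compact support and finite first variation. We put $\mu:=\|V\|$ and $\sigma:=\|\delta V\|$, so that
\[
\delta V(X)=\int\Div_SX(y)\,dV(y,S)=\int X\cdot\nu\,d\sigma,\qquad |\nu|=1 .
\]
The last expression defines $\delta V(X)$ also for Lipschitz fields.

Fix a smooth function $\varphi$ on $[0,\infty)$ with $\varphi'<0$ on $[0,1)$, $\varphi=0$ on $[1,\infty)$, and $\int_{\R^m}\varphi(|w|^2)\,dw=1$. Given $x\in\R^n$ and $r>0$, we abbreviate $z:=(y-x)/r$ and define
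\begin{align*}
\Theta(x,r)&:=r^{-m}\int\varphi(|z|^2)\,d\mu(y),&
a(x,r)&:=r^{-s}\sigma(B(x,r)),\\
D(x,r)&:=-2r^{-m}\int\varphi'(|z|^2)|S^\perp z|^2\,dV,&
\cE(x,r)&:=r^{-m}\int_{B(x,r)}|S^\perp z|^2\,dV,\\
f(x,r)&:=r^{-s}\delta V\big(\varphi(|z|^2)z\big),&
\tau(x,r)&:=\min_L r^{-m}\int_{B(x,r)}|S^\perp L|^2\,dV,
\end{align*}
where $L$ ranges over the $s$-dimensional subspaces of $\R^n$. The \emph{net force} in a ball is
\[
\gamma(x,r):=r^{-s}\max\{\delta V(X):\ \Lip X\le1/r,\ X=0\text{ outside }B(x,r)\}.
\]
Note that $\gamma\le a$. Computing the divergence of $\varphi(|z|^2)z$, we get the monotonicity formula
\begin{equation}\label{eq:mono}
r\,\partial_r\Theta(x,r)=D(x,r)-f(x,r).
\end{equation}
Here $D\ge0$, and directly from the definitions,
\begin{equation}\label{eq:ED}
\cE(x,r)\le C\int_{2r}^{4r}D(x,t)\,\frac{dt}t,\qquad
|f(x,t)|\le C\Big(\frac rt\Big)^m\gamma(x,r)\quad\text{for }t\le r.
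\end{equation}
The kernel $K(v):=v\int_1^\infty t^{-m-1}\varphi(|v|^2/t^2)\,dt$ is odd, continuous, and equal to $c_0v/|v|^m$ for $|v|\ge1$, where $c_0>0$. Hence for $r<R$,
\begin{equation}\label{eq:riesz}
\int_r^Rf(x,t)\,\frac{dt}t=c_0\int_{r\le|y-x|<R}\frac{(y-x)\cdot\nu(y)}{|y-x|^m}\,d\sigma(y)+h(x,r)-h(x,R),
\end{equation}
where $h(x,r):=r^{-s}\int_{B(x,r)}K(z)\cdot\nu\,d\sigma$ satisfies $|h|\le Ca$.

For a Radon measure $\eta$, let $\theta_\eta(x,r):=r^{-s}\eta(B(x,r))$ and
\[
\beta_\eta(x,r)^2:=\inf_{L}\ r^{-s-2}\int_{B(x,r)}\dist(y,L)^2\,d\eta(y),
\]
the infimum being over affine $s$-planes. For a finite $\R^n$-valued measure $b$, let
\[
R_*b(x):=\sup_{r>0}\bigg|\int_{|y-x|\ge r}\frac{y-x}{|y-x|^m}\cdot db(y)\bigg|.
\]
The following known result will be essential.

\begin{theorem}\label{thm:CZ}
Let $\eta$ be a Radon measure with compact support, and let $\Lambda>0$. Suppose that $\theta_\eta\le\Lambda^{1/2}$ on all balls, and that
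\[
\int_0^\infty\beta_\eta(x,r)^2\theta_\eta(x,r)\,\frac{dr}r\le\Lambda\qquad\text{for $\eta$-a.e. }x.
\]
Then $\eta(\{R_*b>\lambda\})\le C\Lambda^{1/2}|b|(\R^n)/\lambda$ for every $b$ and every $\lambda>0$.
\end{theorem}

For $\Lambda=1$, the $s$-dimensional Riesz transform is bounded in $L^2(\eta)$, with norm depending only on $n$, by the theorem of Girela-Sarri\'on \cite[Theorem 1 and Main Lemma]{Gi}, which builds on \cite{AT}. The weak type estimate for measures then follows from the theory of Nazarov, Treil and Volberg \cite{NTV}, see \cite[Chapter 2]{To}. For general $\Lambda$, apply this to $\Lambda^{-1/2}\eta$.

\section{Quantization of density ratios}\label{sec:quant}

A cone that is invariant in $m-1$ directions consists of half-planes, and so its density is a half-integer. We need a quantitative version of this in which the constant does not depend on the mass. Step 2 below is a variant of Allard's strong constancy lemma \cite{All86}; see also \cite{DDG}.

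\begin{lemma}\label{lem:quant}
There is $C_1=C_1(n)\ge1$ such that for all $x\in\R^n$ and $r>0$,
\[
\dist\big(\Theta(x,r),\tfrac12\Z\big)\le C_1\big(\cE(x,4r)+\tau(x,4r)+a(x,4r)\big).
\]
\end{lemma}

\begin{proof}
We can assume that $x=0$ and $r=1$. Let $L$ be optimal for $\tau(0,4)$, with orthonormal basis $v_1,\ldots,v_s$. Put $d:=|L^\perp y|$, $v_m:=L^\perp y/d$, and
\[
\Phi(y):=(y\cdot v_1,\ldots,y\cdot v_s,d)\in\R^m,\qquad q(y,S):=|S^\perp y|^2+|S^\perp L|^2 .
\]
Then $|\Phi(y)|=|y|$, and in $B(0,4)$ we have $d^2|S^\perp v_m|^2\le Cq$. Take any $\eps>\int_{B(0,4)}q\,dV+\sigma(B(0,4))$. We show that $2\Theta(0,1)$ is within $C\eps$ of an integer.

\paragraph{Step 1.} Call $Y\in C_c^\infty(B^m(0,4);\R^m)$ \emph{symmetric} if $Y_1,\ldots,Y_s$ are even and $Y_m$ is odd in the last variable. For such $Y$, the field $X:=\sum_{i\le m}(Y_i\circ\Phi)v_i$ is smooth in $\R^n$. Where $d>0$, we have $\Div_Sv_m=d^{-1}\sum_{i\le m}|S^\perp v_i|^2$, and so
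\begin{equation}\label{eq:div}
\Div_SX=\Div Y-\sum_{i,j\le m}\partial_jY_i\,S^\perp v_i\cdot S^\perp v_j+\frac{Y_m}d\sum_{i\le m}|S^\perp v_i|^2,
\end{equation}
with $Y$ evaluated at $\Phi(y)$. By symmetry, $\partial_mY_i$ and $\partial_iY_m$ are $O(d)$ for $i\le s$, while $Y_m/d-\partial_mY_m=O(d^2)$. Thus the last two terms are together at most $C\|Y\|_{C^3}\,q$ in absolute value, and by continuity the resulting estimate holds also where $d=0$. Hence
\begin{equation}\label{eq:sym}
\Big|\int(\Div Y)\circ\Phi\,d\mu\Big|\le C\|Y\|_{C^3}\,\eps .
\end{equation}

\paragraph{Step 2.} Let $B_*:=B^m(2e_m,1)$. On $\Phi^{-1}(B_*)$ we have $d\ge1$, and the Jacobian $\mathrm J$ of $\Phi$ along $S$ satisfies $0\le1-\mathrm J\le\sum_{i\le m}|S^\perp v_i|^2\le Cq$. Since $V$ is integral, the area formula gives $\Phi_\#(\mathrm J\mu)=M\mathcal L^m$ in $B_*$, with $M$ integer-valued. By \eqref{eq:div},
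\[
\nabla M=\Div F+G\quad\text{in }B_*
\]
for a matrix-valued measure $F$ and a vector-valued measure $G$ of total mass at most $C\eps$.

Fix $\psi\in C_c^\infty(B^m(0,1/2))$ with integral $1$, and let $\psi_t:=t^{-m}\psi(\cdot/t)$. For $t<1$ we have $\psi_t-\psi=\Div\Xi_t$, where $\Xi_t(w):=w\int_t^1\psi_u(w)\,du/u$. Therefore in $\frac12B_*$,
\[
M*\psi_t-M*\psi=F*\nabla\Xi_t+G*\Xi_t .
\]
The kernels $\Xi_t$ are bounded in $L^1$. As $\nabla(w\psi(w))$ has integral zero, the $\nabla\Xi_t$ are Calder\'on--Zygmund kernels with constants independent of $t$. Applying the weak $(1,1)$ inequality and letting $t\to0$, we get
\[
\mathcal L^m\big(\tfrac12B_*\cap\{|M-M*\psi|>\lambda\}\big)\le C\eps/\lambda .
\]
So there is $w_0\in\frac12B_*$ at which $M*\psi$ is within $C\eps$ of an integer. The same is then true of $\int\psi(w_0-\Phi(y))\,d\mu(y)$.

\paragraph{Step 3.} Denote by $\bar w$ the reflection of $w$ in $\{w_m=0\}$. The function
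\[
\varphi(|w|^2)-\tfrac12\psi(w_0-w)-\tfrac12\psi(w_0-\bar w)
\]
is smooth, even in $w_m$, supported in $\overline{B^m}(0,3)$, and has integral zero. Hence it equals $\Div Y$ for some $Y\in C_c^\infty(B^m(0,4);\R^m)$ with $\|Y\|_{C^3}\le C$. By averaging with the reflected field, we can take $Y$ symmetric. Now \eqref{eq:sym} reads
\[
\Big|\Theta(0,1)-\frac12\int\psi(w_0-\Phi(y))\,d\mu(y)\Big|\le C\eps,
\]
which completes the proof.
\end{proof}

The next lemma is a form of the usual cone splitting principle.

\begin{lemma}\label{lem:span}
Suppose that $\tau(x,4r)\ge\alpha>0$, and let $0<\kappa<1$. Then the set
\[
\{y\in B(x,2r):\ \cE(y,6r)\le c\alpha\kappa^{2s}\}
\]
lies within distance $\kappa r$ of an affine plane of dimension $s-1$.
\end{lemma}

\begin{proof}
Otherwise the set contains points $y_0,\ldots,y_s$, each at distance at least $\kappa r$ from the affine span of the previous ones. If $L$ is spanned by the vectors $y_i-y_0$, then for all $(y,S)$,
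\begin{equation}\label{eq:span}
|S^\perp L|\le\frac{C}{\kappa^{s}r}\sum_{i=1}^s|S^\perp(y_i-y_0)|\le\frac{C}{\kappa^{s}r}\sum_{i=0}^s|S^\perp(y-y_i)| .
\end{equation}
Squaring and integrating over $B(x,4r)$ gives $\tau(x,4r)\le Cc\alpha$, which is a contradiction for small $c$.
\end{proof}

\section{A packing estimate}\label{sec:packing}

Let $\eps_0:=2^{-s-5}/C_1$. Throughout this section, $Q\ge1$ and $\rho:\R^n\to(0,\infty)$ is a $1$-Lipschitz function such that
\begin{equation}\label{eq:H}
a(y,r)\le\eps_0\quad\text{and}\quad\mu(B(y,r))\le Qr^m\qquad\text{whenever }\rho(y)\le r\le100 .
\end{equation}
We regularize $\sigma$ at the scale $\rho$, much as one does for functions with discrete convolutions (see e.g. \cite[Section 3]{LS}). Let $\mathcal L_y$ be the normalized Lebesgue measure on $B(y,\rho(y)/10)$, and put
\[
\eta:=\int\mathcal L_y\,d\sigma(y),\qquad\theta:=\theta_\eta .
\]
Suppose that $r\ge\rho(x)$. If $B(y,\rho(y)/10)$ meets $B(x,r)$, then $y\in B(x,2r)$; and if $y\in B(x,r)$, then $B(y,\rho(y)/10)\subset B(x,2r)$. Thus
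\begin{equation}\label{eq:compare}
\eta(B(x,r))\le\sigma(B(x,2r)),\qquad\sigma(B(x,r))\le\eta(B(x,2r)).
\end{equation}
Only points $y$ with $\rho(y)$ comparable to $\rho(x)$ contribute to $\eta$ in $B(x,\rho(x)/2)$. Since $n\ge s+1$, it follows that
\begin{equation}\label{eq:growth}
\theta(x,r)\le C\min\{1,r/\rho(x)\}\qquad\text{if }\rho(x)\le10\text{ and }r\le50 .
\end{equation}

First we show that a nearly flat piece of $V$ carries almost no net force. For an $m$-dimensional subspace $P$, let
\[
T_P(x,r):=r^{-m}\int_{B(x,r)}\big(|S-P|^2+|P^\perp z|^2\big)\,dV .
\]

\begin{lemma}\label{lem:flat}
If $\rho(x)\le r\le1$ and $0<t\le1/8$, then for every $P$,
\begin{align*}
\gamma(x,r)\le C\Big[&t^{-m-2}\big(Q\,T_P(x,2r)\big)^{1/2}+t\,a(x,2r)\\
&+r^{-s}\sigma(\{y\in B(x,2r):\rho(y)>tr\})\Big].
\end{align*}
\end{lemma}

\begin{proof}
By rescaling, we can assume that $x=0$ and $r=1$. Write $T:=T_P(0,2)$ and
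\[
\zeta:=\int_{B(0,2)}\big(|S-P|+|P^\perp y|\big)\,dV,\qquad\text{so that}\quad cT\le\zeta\le C(QT)^{1/2}.
\]
Since $\gamma(0,1)\le1$, we can assume that $t^{-m-2}T\le c$.

Let $X\in C_c^\infty(B(0,1);\R^n)$ with $\Lip X\le1$. Put $\phi_t(w):=t^{-m}\varphi(|w|^2/t^2)$ and
\[
X'(y):=\int_PX(y-w)\phi_t(w)\,dw,\qquad g(y):=\int_P\Div_PX(w)\,\phi_t(y-w)\,dw .
\]
We have $|X'-X|\le t$ and $\Lip X'\le1$. The functions $\Div_PX'$ and $g$ are $C/t$-Lipschitz, are supported in $B(0,2)$, and agree on $P$. Hence $|\delta V(X')-\int g\,d\mu|\le C\zeta/t$. With $u(w):=\Theta(w,t)$, Fubini's theorem gives
\begin{equation}\label{eq:reduce}
\Big|\delta V(X)-\int_Pu\,\Div_PX\,dw\Big|\le Ct\,a(0,2)+C\zeta/t .
\end{equation}

Let $w\in P\cap B(0,1)$. Testing $\delta V$ with $\phi_t(\cdot-w)v$, $v\in P$, we get
\begin{equation}\label{eq:gradu}
|\nabla_Pu(w)|\le Ct^{-m}\sigma(B(w,t))+Ct^{-m-1}\zeta .
\end{equation}
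Moreover, $\cE(w,4t)+\tau(w,4t)\le Ct^{-m-2}T$, and so by Lemma~\ref{lem:quant},
\begin{equation}\label{eq:distu}
\dist\big(u(w),\tfrac12\Z\big)\le C_1a(w,4t)+Ct^{-m-2}T\le C_1a(w,4t)+\tfrac1{16}.
\end{equation}
Let $\Psi:\R\to\R$ equal $k/2$ on $[k/2-1/8,k/2+1/8]$ for each $k\in\Z$, and be affine in between. Then $|\Psi(u)-u|\le\dist(u,\frac12\Z)$, so the first inequality in \eqref{eq:distu} gives
\[
\int_{P\cap B(0,1)}|u-\Psi(u)|\,dw\le Ct\,a(0,2)+Ct^{-m-2}T .
\]
The gradient of $\Psi(u)$ vanishes at $w$ unless $a(w,4t)\ge1/(16C_1)$. In that case every $y\in B(w,t)$ has $a(y,5t)>\eps_0$, and thus $\rho(y)>t$ by \eqref{eq:H}. Therefore by \eqref{eq:gradu},
\[
\int_{P\cap B(0,1)}|\nabla_P\Psi(u)|\,dw\le C\sigma\big(B(0,2)\cap\{\rho>t\}\big)+Ct^{-m-1}\zeta .
\]
Now write $u=(u-\Psi(u))+\Psi(u)$ in \eqref{eq:reduce}, and integrate by parts in the second term.
\end{proof}

The following proposition is the core of the argument. It is important that the bound is linear in $Q$.

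\begin{proposition}\label{prop:piece}
Let $\rho(x_0)\le r_0\le1$ and $\gamma(x_0,r_0)\ge\eps>0$. For $x\in B(x_0,2r_0)$, put
\[
W(x):=\int_{\rho(x)}^{24r_0}D(x,t)\,\frac{dt}t .
\]
Then $\eta\big(\{x\in B(x_0,2r_0):W(x)\le C\eps^{-2m-8}Q\}\big)\ge\eps r_0^s/4$.
\end{proposition}

\begin{proof}
By rescaling, we can assume that $x_0=0$ and $r_0=1$. Note that $\eps\le\eps_0$, and that $W$ is finite.

\paragraph{Step 1.} We find a set on which the net force is comparable to $\theta$ at all scales. Let $\eps':=c\eps$, and consider the balls $B(x,r)$ with $x\in B(0,2)$, $\rho(x)\le r\le1$ and $\gamma(x,10r)<\eps'\theta(x,r)$. Their radii are bounded from below. So we can pick finitely many disjoint ones $B_i=B(x_i,t_i)$, with $t_1\ge t_2\ge\ldots$, such that the $5B_i$ cover all the centers. Let $F:=B(0,2)\setminus\bigcup_i5B_i$. Then
\begin{equation}\label{eq:force}
\gamma(x,10r)\ge\eps'\theta(x,r)\qquad\text{for }x\in F\text{ and }\rho(x)\le r\le1 .
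\end{equation}

Take $1/t_i$-Lipschitz functions $0\le\phi_i\le1$, equal to $1$ on $6B_i$ and to $0$ outside $7B_i$. In the spirit of \cite{HP}, put $\psi_i:=\max_{k\le i}\phi_k-\max_{k<i}\phi_k$. This function is $2/t_i$-Lipschitz and vanishes outside $7B_i$. If $X$ is optimal for $\gamma(0,1)$, then
\[
\sum_i|\delta V(\psi_iX)|\le C\sum_it_i^s\gamma(x_i,10t_i)\le C\eps'\eta(B(0,3))\le\eps/4 .
\]
Since $|X|\le1$ and $\sum_i\psi_i=\max_i\phi_i$, it follows that $\sigma(B(0,1)\setminus\bigcup_i6B_i)\ge3\eps/4$. For $y$ in this set, the Lipschitz continuity of $\rho$ gives $B(y,\rho(y)/10)\subset F$. Hence $\eta(F)\ge3\eps/4$.

Let $t:=c\eps'$, with $c$ fixed in Step 2, and let $r_j:=100^{-j}$. For $j\ge1$, define
\[
H_j(x):=r_j^{-s}\sigma\big(\{y\in B(x,20r_j):\rho(y)>10tr_j\}\big)\quad\text{if }\rho(x)\le r_j,
\]
and $H_j(x):=0$ otherwise. A point $y$ contributes only when $\rho(y)/21\le r_j<\rho(y)/(10t)$. So by Fubini's theorem and \eqref{eq:growth},
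\[
\int_{B(0,2)}\sum_jH_j\,d\eta\le C\log(1/t)\le C/\eps .
\]
Thus there is a Borel set $F'\subset F$ with $\eta(F')\ge\eps/2$ on which $\sum_jH_j\le C\eps^{-2}$.

\paragraph{Step 2.} Put $\Lambda:=\eps^{-2m-6}Q$. Let $\lambda\ge1$, let $A\subset F'$ be a Borel set on which $W\le\lambda$, and let $\eta'$ be the restriction of $\eta$ to $A$. We claim that
\begin{equation}\label{eq:JW}
\int\!\!\int_0^\infty\beta_{\eta'}(x,r)^2\theta_{\eta'}(x,r)\,\frac{dr}r\,d\eta'(x)\le C\Lambda\lambda\,\eta(A).
\end{equation}

Fix $x\in A$, and write $p_j:=\beta_{\eta'}(x,r_j)^2\theta(x,r_j)$. Since $\beta_{\eta'}^2\le\theta_{\eta'}$, the inner integral is at most $C+C\sum_{j\ge0}p_j$. By \eqref{eq:growth}, the terms with $j=0$ or $r_j<\rho(x)$ add up to at most $C$. If $\eta(B(x,r_{j-1}))>100^{2s+3}\eta(B(x,r_j))$, then $p_j\le p_{j-1}/100$, so these terms can be absorbed. It is therefore enough to estimate $p_j$ when $j\ge1$, $r:=r_j\ge\rho(x)$, and
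\[
0<\eta(B(x,100r))\le100^{2s+3}\eta(B(x,r)).
\]
Abbreviate $\theta:=\theta(x,r)$ and $\beta:=\beta_{\eta'}(x,r)$. By \eqref{eq:compare}, $a(x,20r)\le C\theta$. Combine \eqref{eq:force} with Lemma~\ref{lem:flat} in $B(x,10r)$. If the constant in $t=c\eps'$ is small, the middle term can be absorbed, and we find that for every $P$,
\begin{equation}\label{eq:alt}
\theta\le C\eps^{-1}H_j(x)\qquad\text{or}\qquad\theta^2\le C\Lambda\,T_P(x,20r).
\end{equation}

We choose $P$ by the argument of Naber and Valtorta \cite{NV}. We can assume that $\beta>0$. Let $\bar x$ be the barycenter of $\eta'$ in $B(x,r)$. Let $\ell_1\ge\ldots\ge\ell_n$ be the eigenvalues, with orthonormal eigenvectors $v_1,\ldots,v_n$, of the matrix
\[
r^{-s-2}\int_{B(x,r)}(x'-\bar x)\otimes(x'-\bar x)\,d\eta'(x').
\]
Then $\beta^2\le n\ell_m$. Let $P$ be the span of $v_1,\ldots,v_m$. For every $(y,S)$,
\[
\tfrac12\ell_m|S-P|^2\le\sum_{i}\ell_i|S^\perp v_i|^2\le r^{-s-2}\int_{B(x,r)}|S^\perp(x'-y)|^2\,d\eta'(x').
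\]
Integrate this with respect to $V$ over $B(x,20r)$. Using $|P^\perp z|\le|S^\perp z|+|S-P|\,|z|$ and $\beta^2\le\theta$, we get
\[
\beta^2\,T_P(x,20r)\le Cr^{-s}\int_{B(x,r)}\cE(x',21r)\,d\eta'(x')+C\theta\,\cE(x,21r).
\]
Together with \eqref{eq:alt}, and $p_j\le C\theta$ in the first alternative, this gives
\[
p_j\le C\eps^{-1}H_j(x)+C\Lambda\bigg(\cE(x,21r)+\frac1{\eta(B(x,r))}\int_{B(x,r)}\cE(x',21r)\,d\eta'(x')\bigg).
\]

By covering $B(x',r)$ with boundedly many sets of diameter less than $r$, we see that $\int_{B(x',r)}\eta(B(x,r))^{-1}d\eta(x)\le C$. All the points $x'$ occurring above satisfy $\rho(x')\le2r_j$, and by \eqref{eq:ED},
\[
\sum_{j\ge1:\ \rho(x')\le2r_j}\cE(x',21r_j)\le CW(x')\le C\lambda\qquad\text{for }x'\in A .
\]
Summing over $j$ and integrating in $x$, we obtain \eqref{eq:JW}.

\paragraph{Step 3.} Let $b$ be the restriction of $\nu\sigma$ to $B(0,26)$, so that $|b|(\R^n)\le C$. By \eqref{eq:mono}, \eqref{eq:riesz} and \eqref{eq:H},
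\[
W\le CQ+CR_*b\qquad\text{in }B(0,2).
\]
Let $\lambda\ge CQ$, with $C$ large, and apply Step 2 to $A:=F'\cap\{\lambda/2<W\le\lambda\}$. On $A$ we have $R_*b>c\lambda$. By Chebyshev's inequality, the inner integral in \eqref{eq:JW} is at most $C\Lambda\lambda$ on a set $A'\subset A$ with $\eta(A')\ge\eta(A)/2$. In view of \eqref{eq:growth}, Theorem~\ref{thm:CZ} applies to the restriction of $\eta$ to $A'$, and gives
\[
\eta(A)\le C\,\frac{(\Lambda\lambda)^{1/2}}\lambda=C\Big(\frac\Lambda\lambda\Big)^{1/2}.
\]
Summing over $\lambda=2^k\lambda_0$, $k\ge1$, we get $\eta(F'\cap\{W>\lambda_0\})\le C(\Lambda/\lambda_0)^{1/2}$. This is at most $\eps/4$ for $\lambda_0=C\eps^{-2}\Lambda$.
\end{proof}

\begin{corollary}\label{cor:packing}
Let $0<\kappa\le1/2$ and $\alpha,\eps>0$. Let $B_i=B(x_i,t_i)$ be countably many balls with $t_i\in\{1,\kappa,\kappa^2,\ldots\}$ and
\[
\rho(x_i)\le t_i,\qquad\gamma(x_i,t_i)\ge\eps,\qquad\tau(x_i,4t_i)\ge\alpha .
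\]
Suppose that the balls $2B_i$ of any one radius have overlap at most $C$. Then
\[
\sum_it_i^s\le C\alpha^{-1}\eps^{-4m-7}Q\,\sigma\Big(\bigcup_i4B_i\Big).
\]
\end{corollary}

\begin{proof}
Let $G_i$ be the set of points $y\in2B_i$ such that
\[
\int_{\rho(y)}^{24t_i}D(y,t)\,\frac{dt}t\le C\eps^{-2m-8}Q\qquad\text{and}\qquad\cE(y,6t_i)>c\alpha\eps^{2s}.
\]
By Lemma~\ref{lem:span}, the points of $2B_i$ violating the second condition lie within $c'\eps t_i$ of an $(s-1)$-plane, where $c'$ is as small as we like if $c$ is small. By \eqref{eq:growth}, they have $\eta$-measure at most $Cc'\eps t_i^s\le\eps t_i^s/8$. So Proposition~\ref{prop:piece} gives $\eta(G_i)\ge\eps t_i^s/8$.

Fix a point $y$, and consider the indices $i$ with $y\in G_i$. For each of them we have $\rho(y)\le3t_i$, and by \eqref{eq:ED},
\[
\int_{12t_i}^{24t_i}D(y,t)\,\frac{dt}t\ge c\alpha\eps^{2s}.
\]
Using the first condition for the largest of these radii, we see that there are at most $C\alpha^{-1}\eps^{-4m-6}Q$ such indices. Finally, integrate in $y$ and note that $\eta(\bigcup_i2B_i)\le\sigma(\bigcup_i4B_i)$, for the same reason as in \eqref{eq:compare}.
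\end{proof}

\section{Proof of Theorem~\ref{thm:main}: points outside $J_V$}\label{sec:outside}

We start with a counting argument of the type introduced by Cheeger and Naber \cite{CN}. Let $\kappa=\kappa(n)$, fixed below, be the reciprocal of a large integer. The \emph{cubes of generation $j$} are the half-open cubes of the standard grid of side $\kappa^j/n$.

Given $\alpha>0$, put $\xi:=c\alpha\kappa^{2s}$. We say that $x$ is \emph{quiet at $j$} if
\[
\dist\big(\Theta(x,\kappa^j),\tfrac12\Z\big)\ge\alpha,\qquad\cE(x,6\kappa^j)\le\xi,\qquad a(x,4\kappa^j)\le\xi .
\]
If $c$ is small, Lemma~\ref{lem:quant} then gives
\begin{equation}\label{eq:tau}
\tau(x,4\kappa^j)\ge\alpha/(2C_1).
\end{equation}
In what follows, $\fm$ denotes a Radon measure with $\fm(B(y,r))\le r^s$ for all balls.

\begin{lemma}\label{lem:count}
For every cube $I$ of generation $j$ and every $k\ge1$, there is a Borel set $Z(I,k)$ with
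\[
\fm(Z(I,k))\le\kappa^{k/2}\kappa^{js}
\]
that contains every $x\in I$ which is quiet at all but at most $k/(4n)$ of the indices $j,\ldots,j+k-1$.
\end{lemma}

\begin{proof}
Mark a cube of generation $i+1$ if it contains a point that is quiet at $i$. By \eqref{eq:tau} and Lemma~\ref{lem:span}, at most $C_2\kappa^{1-s}$ of the $\kappa^{-n}$ children of any cube are marked, where $C_2=C_2(n)$. We fix $\kappa$ so that $C_2+1\le\kappa^{-1/4}$.

Give marked cubes weight $1$ and unmarked cubes weight $\kappa^n$. The children of any cube then have total weight at most $\kappa^{3/4-s}$. Give a chain of $k$ successive descendants of $I$ the product of their weights. All such chains together weigh at most $\kappa^{k(3/4-s)}$, while a chain with at most $k/(4n)$ unmarked cubes weighs at least $\kappa^{k/4}$. So there are at most $\kappa^{k(1/2-s)}$ chains of the latter kind. Let $Z(I,k)$ be the union of their last cubes, each of which has $\fm$-measure at most $\kappa^{(j+k)s}$.
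\end{proof}

An interval $[r',r'']$ is called a \emph{$\delta$-rise} at $x$ if $\Theta(x,r')\ge\Theta(x,r'')+\delta$. The next result plays the role of Doob's upcrossing inequality.

\begin{proposition}\label{prop:rise}
For each $0<\delta\le1/4$ there is $\eps_1=\eps_1(n,\delta)>0$ with the following property. Let $E$ be compact, $R>0$ and $Q\ge1$, and let $r_x\in(0,R]$, $x\in E$, be radii with positive infimum. Suppose that for all $x\in E$,
\[
a(x,r)\le\eps_1\ \text{ for }r\le300R,\qquad\Theta(x,r)\le Q\ \text{ for }r_x\le r\le600R .
\]
Let $N_\delta(x)$ be the largest number of non-overlapping $\delta$-rises at $x$ contained in $[r_x,R]$. Then
\[
\int_E^*N_\delta\,d\fm\le C(n,\delta)\,Q\,\sigma\big(\{y:\dist(y,E)<4R\}\big).
\]
\end{proposition}

\begin{proof}
We can assume that $R=1$. Define
\[
\rho(y):=\inf_{x\in E}\,(r_x+|y-x|).
\]
If $r\ge\rho(y)$, then $B(y,r)\subset B(x,3r)$ for some $x\in E$ with $r_x\le2r$. Thus \eqref{eq:H} holds with $CQ$ in place of $Q$, provided that $3^s\eps_1\le\eps_0$. We take $\alpha:=\delta/4$ in the definition of quiet points, and $\eps_1\le c\xi$.

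Consider a $\delta$-rise at $x\in E$. Every interval of length $\delta$ contains an interval $[v-\alpha,v]$ at distance at least $\alpha$ from $\frac12\Z$. So by continuity, the rise contains an interval $[r',r'']$ such that
\[
\Theta(x,r')=v,\qquad\Theta(x,r'')=v-\alpha,\qquad v-\alpha\le\Theta(x,\cdot)\le v\ \text{ on }[r',r''] .
\]
Let $\mathcal J$ be the set of integers $j$ with $r'\le\kappa^{j+1}$ and $24\kappa^j\le r''$. The intervals $[\kappa^{j+1},\kappa^j]$, $j\in\mathcal J$, cover $[r',r'']$ up to a set of logarithmic length at most $C$. Hence by \eqref{eq:mono} and \eqref{eq:ED},
\begin{equation}\label{eq:balance}
\alpha+\int_{r'}^{r''}D(x,t)\,\frac{dt}t=\int_{r'}^{r''}f(x,t)\,\frac{dt}t\le C\eps_1+C\sum_{j\in\mathcal J}\gamma(x,\kappa^j).
\end{equation}
If $x$ is not quiet at $j\in\mathcal J$, then $\cE(x,6\kappa^j)>\xi$, and so
\begin{equation}\label{eq:loud}
\int_{12\kappa^j}^{24\kappa^j}D(x,t)\,\frac{dt}t\ge c\xi .
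\end{equation}
Since $\gamma(x,\kappa^j)\le\eps_1$, the contribution of these indices to the right-hand side of \eqref{eq:balance} is absorbed by the integral of $D$. Therefore the sum of $\gamma(x,\kappa^j)$ over the quiet $j\in\mathcal J$ is at least $c\alpha$. Consequently there is a quiet $j\in\mathcal J$ such that, with $k:=\max\mathcal J-j+1$,
\begin{equation}\label{eq:select}
\gamma(x,\kappa^j)\ge c\alpha k^{-2}.
\end{equation}
As $\Theta(x,24\kappa^j)\le\Theta(x,r')$, formula \eqref{eq:mono} also gives
\[
\int_{r'}^{24\kappa^j}D(x,t)\,\frac{dt}t\le\int_{r'}^{24\kappa^j}f(x,t)\,\frac{dt}t\le C\eps_1k .
\]
By \eqref{eq:loud}, $x$ is thus quiet at all but $C\eps_1k/\xi\le k/(4n)$ of the indices $j,\ldots,j+k-1$. In other words, $x\in Z(I,k)$, where $I$ is the cube of generation $j$ containing $x$.

Let $\mathcal I_k$ be the family of cubes $I$, of any generation $j=j(I)\ge0$, containing a point $x\in E$ that is quiet at $j$ and satisfies \eqref{eq:select} and $r_x\le\kappa^j$. Non-overlapping rises at the same point lead to different indices $j$. Hence on $E$,
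\[
N_\delta\le\sum_{k\ge1}\sum_{I\in\mathcal I_k}\chi_{Z(I,k)} .
\]
Choose one such point $x$ in each $I\in\mathcal I_k$. By \eqref{eq:tau}, Corollary~\ref{cor:packing} applies to the balls $B(x,\kappa^{j(I)})$ with $\eps=c\alpha k^{-2}$. Combining it with Lemma~\ref{lem:count}, we get
\begin{align*}
\int^*_EN_\delta\,d\fm&\le\sum_{k\ge1}\kappa^{k/2}\sum_{I\in\mathcal I_k}\kappa^{j(I)s}\\
&\le C(n,\delta)\,Q\,\sigma(\{\dist(\cdot,E)<4\})\sum_{k\ge1}\kappa^{k/2}k^{8m+14},
\end{align*}
and the series converges.
\end{proof}

\begin{proposition}\label{prop:outside}
At $\cH^{s}$-almost every $x\notin J_V$, the density exists and satisfies \eqref{eq:main}, and every tangent varifold is a stationary integral cone.
\end{proposition}

\begin{proof}
Let $Y$ be the Borel set of points outside $J_V$ at which $\Theta(x,r)$ does not converge to an element of $\frac12\Z$ as $r\to0$. Suppose that $\cH^s(Y)>0$. By \cite[Theorems 8.8 and 8.13]{Mat}, there are a compact set $E\subset Y$ with $\cH^s(E)<\infty$ and a nonzero measure $\fm$ on $E$ with $\fm(B(y,r))\le r^s$ for all balls. Since $a(x,r)\to0$ on $E$, the density theorem \cite[Theorem 6.9]{Mat} gives $\sigma(E)=0$. By Egorov's theorem, we can assume that $a(x,r)\to0$ uniformly on $E$.

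First we show that the density ratios are bounded. Fix a small $R>0$, and take $Q\ge1$ such that $\Theta\le Q/2$ on $E\times[R,600R]$. Given $r_0\in(0,R)$, let $r_x$ be the least $r\ge r_0$ such that $\Theta(x,\cdot)\le Q$ on $[r,R]$. If $r_x>r_0$, then $\Theta(x,r_x)=Q$, and so $N_{1/4}(x)\ge Q$. The factor $Q$ cancels in Proposition~\ref{prop:rise}, and letting $r_0\to0$ we obtain
\[
\fm\Big(\Big\{x\in E:\ \limsup_{r\to0^+}\Theta(x,r)=\infty\Big\}\Big)\le C\sigma(\{\dist(\cdot,E)<4R\}).
\]
As $R\to0$, the right-hand side tends to $C\sigma(E)=0$.

Passing to a compact subset of positive $\fm$-measure, we can now assume that $\Theta$ is bounded on $E\times(0,1]$. Apply Proposition~\ref{prop:rise} with $r_x\equiv r_0$, and let $r_0\to0$. We find that for each $\delta$, and for $R$ small depending on $\delta$, $\fm$-almost every $x\in E$ has only finitely many non-overlapping $\delta$-rises in $(0,R]$. Thus $\Theta(x,r)$ converges at $\fm$-almost every $x\in E$.

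At such a point, $\cE(x,r)\to0$ by \eqref{eq:mono} and \eqref{eq:ED}. Since the limit is not in $\frac12\Z$, there are $\alpha>0$ and $j_0$ such that all points in a set of positive $\fm$-measure are quiet at every $j\ge j_0$. Only finitely many cubes of generation $j_0$ meet $E$, so letting $k\to\infty$ in Lemma~\ref{lem:count} gives a contradiction. Hence $\cH^s(Y)=0$.

Finally, let $x\notin J_V\cup Y$ and $\vartheta:=\lim_{r\to0}\Theta(x,r)$. As above, $\cE(x,r)\to0$. By Allard's compactness theorem \cite[6.4]{All72}, every sequence of blow-ups at $x$ has a subsequence converging to a stationary integral varifold $V_\infty$, and $S^\perp y=0$ for $V_\infty$-almost every $(y,S)$. By the monotonicity formula, $r^{-m}\|V_\infty\|(B(0,r))$ is constant and $V_\infty$ is a cone \cite[\S17, \S19]{Sim}. The constant is $\omega_m\vartheta$ by the normalization of $\varphi$. It follows that $\Theta^m(\mu,x)=\vartheta$.
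\end{proof}

\section{Proof of Theorem~\ref{thm:main}: rectifiable sets}

\begin{proposition}\label{prop:rectifiable}
Let $\Gamma$ be countably $s$-rectifiable. Then at $\cH^s$-almost every $x\in\Gamma$, the density exists and satisfies \eqref{eq:main}.
\end{proposition}

\begin{proof}
We can assume that $\Gamma$ is a compact subset of an $s$-dimensional $C^1$ submanifold. At $\cH^s$-almost every $x\in\Gamma$, with tangent plane $L$, two things hold. First, the Riesz transform of the finite measure $\nu\sigma$ has a principal value, see \cite[Chapter 20]{Mat}. Second, by differentiation of measures, the blow-ups $r^{-s}(\nu\sigma)(x+r\,\cdot)$ and $r^{-s}\sigma(x+r\,\cdot)$ converge weakly to constant multiples of $\cH^s|_L$. Since $K$ is odd, the second fact implies that $h(x,r)\to0$. By \eqref{eq:mono} and \eqref{eq:riesz},
\[
\Theta(x,r)+\int_r^1D(x,t)\,\frac{dt}t
\]
then has a finite limit as $r\to0$. Both terms are nonnegative and the second one is monotone. Hence $\Theta(x,r)$ has a finite limit $\vartheta$, and $\cE(x,r)\to0$.

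By Egorov's theorem, it suffices to consider a density point $x$ of a subset of $\Gamma$ on which $\cE(\cdot,r)\to0$ uniformly. For small $r$, this subset contains points $y_0,\ldots,y_s\in B(x,r)$ for which \eqref{eq:span} holds with a fixed $\kappa$ and a plane tending to $L$. So every subsequential blow-up limit $V_\infty$ at $x$ satisfies $S^\perp y=0$ and $S^\perp L=0$ almost everywhere. It is also integral, by Allard's compactness theorem, and it is stationary outside $L$.

In the notation of the proof of Lemma~\ref{lem:quant}, we thus have $q=0$ for $V_\infty$. By the area formula and \eqref{eq:div}, $\Phi_\#\|V_\infty\|=M\mathcal L^m$ in $\{w_m>0\}$, where $M$ is integer-valued and $\nabla M=0$. As $\|V_\infty\|(L)=0$, we conclude that $\|V_\infty\|(B(0,r))=\frac12M\omega_mr^m$ for all $r$. Therefore $M/2=\vartheta$ for every blow-up limit, and $\Theta^m(\mu,x)=\vartheta\in\frac12\Z$.
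\end{proof}

Propositions~\ref{prop:outside} and~\ref{prop:rectifiable} give the first claim of Theorem~\ref{thm:main}. For the second, note that $\mu(J_V)=0$, because $J_V$ has $\sigma$-finite $\cH^s$-measure. If the singular part of $\sigma$ is carried by $\Gamma$, then $\sigma(J_V\setminus\Gamma)=0$, and so $\cH^s(J_V\setminus\Gamma)=0$ by \cite[Theorem 6.9]{Mat}. This completes the proof of Theorem~\ref{thm:main}.

\section{Examples and an application}\label{sec:examples}

Every value $k/2$, $k\ge1$, occurs on a set of positive $\cH^{m-1}$-measure: take $k$ half-planes with a common boundary. For $k\ge2$ and $n>m$, they can be arranged to form a stationary varifold. The next example shows that the exceptional set cannot be made smaller.

\begin{example}\label{ex:sharp}
Let $A\subset\R^m\times\{0\}\subset\R^{m+1}$ be any compact set with $\cH^{m-1}(A)=0$. Fix a smooth closed hypersurface $\Sigma\subset\R^{m+1}$ containing the unit disk of $\R^m\times\{0\}$. For each $i\ge1$, cover $A$ by finitely many open disks $B^m(x_{ij},r_{ij})$ with $\sum_jr_{ij}^{m-1}<2^{-i}$. Let $V$ be the sum of the varifolds $x_{ij}+r_{ij}\Sigma$. Then $V$ is integral, $\|\delta V\|\ll\|V\|$, and
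\[
\|V\|(\R^{m+1})+\|\delta V\|(\R^{m+1})\le C(\Sigma)\sum_{i,j}r_{ij}^{m-1}<\infty .
\]
Each point of $A$ lies in infinitely many of the disks, and so the density is infinite on all of $A$.
\end{example}

The second claim of Theorem~\ref{thm:main} covers curvature varifolds with boundary, since their boundary measure is carried by a rectifiable set \cite{Man}. The theorem also applies to sets of finite perimeter on a varifold, in the sense of Menne \cite{Me16}. Such a set can have relative densities other than $0$, $1/2$ and $1$, as three half-planes meeting at equal angles show.

\begin{corollary}
Let $V$ be as in Theorem~\ref{thm:main}, and let $E\subset U$ be a Borel set such that the restriction $V_E$ of $V$ to $E$ has locally bounded first variation. Then at $\cH^{m-1}$-almost every $x\in U\setminus(J_V\cup J_{V_E})$, either $\Theta^m(\|V\|,x)=0$, or $l:=2\Theta^m(\|V\|,x)$ is a positive integer and
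\[
\lim_{r\to0^+}\frac{\|V\|(E\cap B(x,r))}{\|V\|(B(x,r))}\in\Big\{0,\frac1l,\frac2l,\ldots,1\Big\}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $V$ and to $V_E$.
\end{proof}

Our proof relies on integrality through Lemma~\ref{lem:quant}. When $n=m$, the existence of the density needs no such assumption, by the theory of BV functions. This suggests the following.

\begin{openproblem}
Does every $m$-varifold of locally bounded first variation, integral or not, have a finite density at $\cH^{m-1}$-almost every point?
\end{openproblem}

\end{document}
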